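\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ul}{\underline}
\newcommand{\sa}{\Sigma}
\newcommand{\sign}{\mathop{\rm sign}}
\begin{document}

\title{A SHORT CONSTRUCTION OF THE KAUFFMAN BRACKET TOPOLOGICAL QUANTUM
FIELD THEORY WITH CORNERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gelca's theorem that the Kauffman bracket defines a
topological quantum field theory with corners. The proof rests on one formula
for gluing a 4-manifold to itself along a handlebody. The Moore-Seiberg
equations follow as a consequence.
\end{abstract}

\begin{center}
{\bf 1. INTRODUCTION}
\end{center}

The topological quantum field theory (TQFT) that Witten [Wi] attached to the
Jones polynomial was constructed by Reshetikhin and Turaev [RT]. It was recast
in terms of the Kauffman bracket by Lickorish [L] and by Blanchet, Habegger,
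Masbaum and Vogel [BHMV]. In these theories 3-manifolds are glued along closed
surfaces.

Walker [Wa] gave axioms for a TQFT with corners, in which the gluing surface
may have boundary. He reduced the construction of such a theory to a list of
equations for a finite amount of basic data. The reduction needs a
presentation of the groupoid of changes of decomposition of a surface, and a
further argument to show that the invariant of a 3-manifold is well defined.
Gelca [G] wrote down basic data for the Kauffman bracket and proved that they
define a TQFT with corners. He did so by checking Walker's equations one at a
time, using a tensor contraction formula.

Related theories have since been built for general modular categories, in the
language of bicategories. They use a presentation of the bordism bicategory
[BDSV], or an extension of the universal construction (see [DR]), or the
surgery methods of [T], adapted to corners by Tsumura [Ts] and Lim [Li]. The
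last two papers are the closest to ours. Like us, they close up a manifold
with corners and evaluate a graph in it, and Lim points out that this avoids
the need for a complete set of relations. In that setting vertical and
horizontal composition are separate operations, each with its own
compatibility to prove.

Here we prove Gelca's theorem from the following observation. A decomposed
surface determines a handlebody $N$, and gluing along the surface amounts to
attaching $N\times[0,1]$ to a bounding 4-manifold. This attaches a 1-handle
for each piece of the surface and a 2-handle for each interior curve. The
1-handles produce the pairing of vertices, and the 2-handles produce the sum
over colors. It makes no difference whether the surface is closed or
connected, or whether a manifold is glued to itself. We need neither Walker's
reduction nor the contraction formula, no relation among moves has to be
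checked, and no cobordism has to be put in a standard position. The results we
quote are the theorems of Kirby and Wall and four standard skein identities.

The ingredients are known, and our contribution is the short route through
them. Capping with handlebodies that contain colored graphs goes back to [RT].
Lemma 2.1 is Walker's interpretation of the framing (see also [G1, Section 2]).
Lemmas 4.1 and 4.2 are the surgery properties of [BHMV], combined with the
encircling argument of [L] and [R]. Evaluating a 4-manifold handle by handle is
familiar from the Crane-Yetter theory (see [Th]). For closed surfaces,
Theorem 4.1 corresponds to the rule for composing surgery diagrams in
[T, Chapter IV] and [GH, Remark 2.15].

Section 2 recalls the axioms and Section 3 the basic data. Section 4 contains
the proof. In Section 5 we read off the skein relation and the invariants of
link complements found in [G].

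\bigskip

\begin{center}
{\bf 2. EXTENDED MANIFOLDS AND THE AXIOMS}
\end{center}

Manifolds are compact, oriented and piecewise linear, and need not be
connected. Homology has real coefficients.

\medskip

\ul{Definition.} An e-surface is a surface $\sa$ with a DAP-decomposition $D$,
taken up to isotopy. This is a family of curves that cut $\sa$ into an ordered
set of disks, annuli and pairs of pants, called pieces. The boundary circles of
each piece are numbered and parametrized by $S^1$, and the two parametrizations
of an interior curve are complex conjugate. In each piece, disjoint arcs called
seams run from $e^{i\epsilon}$ on each circle to $e^{-i\epsilon}$ on the next
one in cyclic order.

\medskip

The seams cut a piece into two disks. We call the one containing the points
$1\in S^1$ the {\em front}, and we join a vertex inside it to these points.
These arcs form a graph $G$, the {\em spine}, whose edges we regard as bands in
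$\sa$. It has a vertex for each piece, an edge for each interior curve, and a
leg for each component of $\partial\sa$. The oppositely oriented e-surface
$-\sa$ has the same spine.

Each piece, capped with disks, bounds a ball. We identify this ball with
(front)$\times[-1,1]$, so that the front is the top face and the caps are the
vertical faces at the ends of the spine. Gluing the balls along the caps of the
interior curves gives a union of handlebodies $N=N(\sa,D)$. Its boundary is the
surface $\hat\sa$ obtained by capping $\partial\sa$. We lower the spine to
level $0$, so that it becomes a core of $N$ whose legs end at the centers of
the caps. Put
$$\chi=\#\{\mbox{pieces}\}-\#\{\mbox{interior curves}\}.$$
This is the Euler characteristic of $N$. It is half that of $\hat\sa$, so it
does not depend on $D$.

We shall use Wall's theorem [W]. Let the 4-manifolds $W_-$ and $W_+$ be glued
along $Y_0$, where $\partial W_\pm=Y_0\cup Y_\pm$ and $Y_-,Y_0,Y_+$ have a
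common boundary $E$. If $\Lambda_j$ is the kernel of $H_1(E)\to H_1(Y_j)$, then
$$\sign(W_-\cup W_+)=\sign W_-+\sign W_+-\sigma(\Lambda_-,\Lambda_0,\Lambda_+).$$
Here $\sigma$ is Wall's function, which vanishes if two of its arguments
coincide. We orient $E$ as the boundary of $Y_-\subset\partial W_-$ and let the
formula fix the sign convention for $\sigma$. The case $E=\emptyset$ is Novikov
additivity. For surfaces with boundary, $\sigma$ is computed after capping.

\medskip

\ul{Definition.} An e-morphism $(f,n):(\sa_1,D_1)\to(\sa_2,D_2)$ consists of an
integer $n$ and an isotopy class of homeomorphisms $f$ that preserve the
orientation and the boundary parametrizations. Composition is given by
$$(g,m)(f,n)=(gf,\ m+n-\sigma((gf)_*L_1,g_*L_2,L_3)),$$
where $L_i\subset H_1(\sa_i)$ is spanned by the curves of $D_i$, boundary
circles included.

\medskip

\ul{Definition.} An e-3-manifold is a triple $\mu=(M,D,n)$, where $D$ is a
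DAP-decomposition of $\partial M$ and $n\in{\bf Z}$. The integers add under
disjoint union. The mapping cylinder $I_\phi$ of $\phi=(f,n)$ is the cylinder of
$f$ with $\partial\sa_1\times[0,1]$ collapsed to $\partial\sa_1$. It has
boundary $-\sa_1\cup\sa_2$ and integer $n$.

Let $\sa_1,\sa_2\subset\partial M$ be disjoint unions of pieces and let
$\phi=(f,m):\sa_1\to-\sa_2$. The gluing of $\mu$ by $\phi$ is
$$\mu_\phi=(M_f,\ D',\ m+n-\sigma(K,L_1\oplus L_2,\Delta^-)).$$
Here $D'$ is induced by $D$, and $\Delta^-=\{(u,-f_*u)\}$. The space $K$ is the
kernel of $H_1(\sa_1\sqcup\sa_2)\to H_1(M)/J$, where $J$ is spanned by the
curves of $D$ in $\sa_3=\partial M\setminus{\rm int}(\sa_1\cup\sa_2)$.

\medskip

This is Walker's definition, as stated in [G1, Section 2]. The arXiv version of
[G] omits the quotient by $J$, without which $K$ need not be Lagrangian.

Fix a finite set of labels ${\cal L}$ containing $0$. A TQFT with corners
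consists of a functor $V$ and vectors $Z(\mu)\in V(\partial\mu)$. The functor
goes from e-surfaces with a labeling $l$ of the boundary circles to finite
dimensional vector spaces. The axioms, numbered as in [G], are the following.

\medskip

(2.1) $V$ takes disjoint unions to tensor products, compatibly with
e-morphisms.

(2.2) If $\sa'$ is obtained from $\sa$ by gluing two boundary circles, then
$V(\sa',l)=\bigoplus_aV(\sa,(l,a,a))$, compatibly with e-morphisms.

(2.3) There is a nondegenerate pairing of $V(\sa,l)$ with $V(-\sa,l)$, which is
symmetric and multiplicative under disjoint union. In (2.2) it is the
orthogonal sum of the pairings of the summands, weighted by nonzero constants
$S(a)$. The inverse of the adjoint of $V(f,n)$ is $V(\bar f,-n)$, where
$\bar f$ is $f$ acting on the reversed surfaces.

(2.4)--(2.6) $V$ is ${\bf C}$ for the empty surface, for a disk labeled $0$,
and for an annulus with equal labels. It is $0$ for the other disks and annuli.

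(2.7) $Z$ takes disjoint unions to tensor products.

(2.8) If $f:M\to M'$ is an orientation preserving homeomorphism, then
$V(f|_{\partial M},0)$ takes $Z(M,D,n)$ to $Z(M',f(D),n)$.

(2.9) Write $Z(\mu)$ in
$\bigoplus V(\sa_1,l_1)\otimes V(\sa_2,l_2)\otimes V(\sa_3,(l_1,l_2))$. Then
$Z(\mu_\phi)$ is obtained by keeping the summands with $l_1=l_2$ and applying
$u_1\otimes u_2\otimes u_3\mapsto\langle V(\phi)u_1,u_2\rangle u_3$.

(2.10) $Z(I_{(id,0)})=\bigoplus_l id_{V(\sa,l)}$.

\medskip

The {\em closure} of $\mu=(M,D,n)$ is the closed manifold
$\hat M=M\cup-N(\partial M,D)$. It contains the spine of $\partial M$. A
{\em filling} of $\mu$ is a 4-manifold with boundary $\hat M$ and signature
$n$. Fillings exist, because $\hat M$ bounds and we may add copies of
$\pm{\bf CP}^2$. Writing $N_i=N(\sa_i,D_i)$, the closure of $I_{(f,n)}$ is
$N_1\cup_f-N_2$, with the two spines joined at their legs. We call a gluing
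{\em plain} if $\phi=(f,0)$ and $f$ preserves the decompositions.

\medskip

\ul{Lemma 2.1.} a) If $W$ fills $\mu$ and $\phi$ is plain, then
$W\cup(N_1\times[0,1])$, attached along $N_1\sqcup N_2\subset\partial W$, fills
$\mu_\phi$.

b) $I_{\psi\phi}$ is a plain gluing of $I_\phi\sqcup I_\psi$.

c) Any $\mu_\phi$ is obtained from $\mu\sqcup I_\phi$ by two plain gluings,
first along $\sa_1$ and then along $\sa_2$.

\medskip

\ul{Proof:} Let $W$ fill $\mu$ and let $U_\phi$ fill $I_\phi$. Separate $N_1$
from $N_2$ in $\partial U_\phi$ by a collar $\hat\sa_1\times[0,1]$, and glue $W$
to $U_\phi$ along $Y_0=N_1\sqcup N_2$. Then $Y_-=M\cup-N_3$, and $Y_+$ is the
collar. Their union is the closure of $\mu_\phi$. Since $H_1(Y_-)=H_1(M)/J$,
the three kernels are $K$, $L_1\oplus L_2$ and $\Delta^-$. By Wall's theorem
$W\cup U_\phi$ fills $\mu_\phi$. For a plain gluing we may take
$U_\phi=N_1\times[0,1]$, which gives a).

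In the same way $U_\phi\cup_{N_2}U_\psi$ fills $I_{\psi\phi}$, the three
kernels now being $L_1,L_2,L_3$, transported to one surface. In both b) and c)
the two sides have the same manifold and decomposition. By a) they have
fillings that differ only by collars $N_i\times[0,1]$, so their integers agree
too.$\Box$

\bigskip

\begin{center}
{\bf 3. THE BASIC DATA}
\end{center}

Fix $r\geq2$ and let $A=e^{i\pi/2r}$. We write $\langle\ \rangle$ for the
Kauffman bracket in $S^3$, with value $1$ on the empty link. Put
$${\cal L}=\{0,\dots,r-2\},\qquad
d_a=i^a\sqrt{\frac{\sin((a+1)\pi/r)}{\sin(\pi/r)}},\qquad
X=\frac{\sqrt{r/2}}{\sin(\pi/r)}.$$
A band colored $a$ stands for $a$ parallel strands carrying the Jones-Wenzl
idempotent $f^{(a)}$. The unknot colored $a$ has bracket $d_a^2$. The color
$\omega$ is the sum of all colors $a\in{\cal L}$ with weights $d_a^2$.

A triple $(a,b,c)$ is admissible if it satisfies the triangle inequalities and
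its sum is even and at most $2r-4$. The admissible pairs are $(a,a)$, and the
only admissible single color is $0$. At a vertex with admissible colors we place
the skein
$$\beta_0=\emptyset,\qquad\beta_{aa}=f^{(a)}/d_a,\qquad
\beta_{abc}=(\mbox{Kauffman triad})/\sqrt{\theta(a,b,c)},$$
where $\theta(a,b,c)$ is the bracket of the theta graph made of two triads. The
square roots are those of [G]. We use only that they are symmetric in $a,b,c$
and that $\sqrt{\theta(a,a,0)}=d_a$. Thus $\beta_{aa0}=\beta_{aa}$ and
$\beta_{00}=\beta_0$ as skeins, and
\begin{equation}
\mbox{a vertex joined to its mirror image has bracket }1.
\end{equation}

The following standard identities hold inside any colored graph in $S^3$ (see
[L], [KL]).

\medskip

(i) Two parallel bands colored $a$ and $b$ equal $\sum_qd_q^2\Gamma_q$. In
$\Gamma_q$ the bands merge at a vertex into a band colored $q$, which splits
again at a second vertex. The sum is over admissible $(a,b,q)$.

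(ii) Adding a $0$-framed meridian colored $\omega$ to a band colored
$q\in{\cal L}$ multiplies the bracket by $X^2\delta_{q0}$.

(iii) Any band may be slid over a closed component colored $\omega$.

(iv) The $\pm1$-framed unknot colored $\omega$ has bracket $XC^{\pm1}$, for a
nonzero constant $C$.

\medskip

The space $V(\sa,D,l)$ has a basis vector $\beta_x$ for each coloring $x$ of
the interior curves which, together with $l$, is admissible on every piece. This
vector is the tensor product of the vertices of the pieces. We write $G_x$ for
the spine with these colors and vertices, and $\bar\beta_x$ for the
corresponding vector for $-\sa$. We write $d_x$ for the product of the $d_a$
over the interior curves, and $d_l$ for the product over the boundary circles.

The pairings of [G] are $\langle\beta_0,\beta_0\rangle=1$,
$\langle\beta_{aa},\beta_{aa}\rangle=X/d_a^2$ and
$\langle\beta_{abc},\beta_{acb}\rangle=X^2/(d_ad_bd_c)$, with $S(a)=d_a^2/X$.
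Suppose that $\sa$ has $v$ pieces, $e$ interior curves and $k$ boundary circles.
The pieces together contribute $X^{2e+k-v}/(d_x^2d_l)$ and the interior curves
contribute $d_x^2/X^e$. Hence
\begin{equation}
\langle\beta_x,\bar\beta_y\rangle=\delta_{xy}\,X^{k-\chi}/d_l.
\end{equation}

The remaining data are the maps of the elementary moves. These are e-morphisms
$(id,0)$ that change the decomposition. They are given by pictures in [G], and
we describe them in words.

\medskip

- The move $R$ renumbers the circles of a pair of pants cyclically, and $P$
reorders the pieces. The moves ${\cal A}$ and ${\cal D}$ absorb an annulus or a
disk into an adjacent piece. Each sends a basis vector to the basis vector with
the same colors on the surviving curves.

- The move $T_1$ changes the decomposition of a pair of pants by a Dehn twist
along the first circle. The move $B_{23}$ changes it by the half twist that
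exchanges the other two circles without rotating them. Their maps insert into
$\beta_{abc}$ a negative full twist of the first leg and a negative crossing of
the other two legs, respectively.

- On a four-holed sphere made of two pairs of pants, the spine is a tree in the
disk formed by the two fronts. The move $F$ replaces it by the other trivalent
tree in this disk with the same ends, and
$$F(\beta_{pab}\otimes\beta_{pcd})=\sum_qd_pd_q\,{\rm Tet}\
\beta_{qda}\otimes\beta_{qbc}.$$
Here Tet is the bracket of the planar tetrahedron with these four vertices.

- On a square torus with one hole, take a vertical decomposition curve, and a
spine made of a horizontal loop with a straight leg to the hole. The move $S$
turns the decomposition by a right angle about the hole, the turn being damped
to the identity at the boundary. Its map is
$$S\beta_{paa}=X^{-1}\sum_bd_ad_b\,{\rm Hopf}(a,b;p)\,\beta_{pbb}.$$
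Here ${\rm Hopf}(a,b;p)$ is the bracket of the $0$-framed Hopf link colored
$a,b$, with its components joined at one crossing by a vertical band colored $p$
that makes a negative quarter twist.

- The e-morphism $(id,1)$ acts as multiplication by $C$.

\medskip

\ul{Remark.} Each of $T_1$, $B_{23}$ and $S$ can be performed in two senses. In
keeping with the negative crossings of [G], we choose the sense in which the old
spine is twisted negatively relative to the new one. For instance
$B_{23}\beta_{011}=-A^3\beta_{011}$ and $B_{23}\beta_{211}=A^{-1}\beta_{211}$,
as in [G, Section 5].

\bigskip

\begin{center}
{\bf 4. THE VERIFICATION OF THE AXIOMS}
\end{center}

Let the closed connected 3-manifold $Y$ be surgery on a framed link
$L\subset S^3$ with $|L|$ components, and let $\sigma(L)$ be the signature of
the linking matrix. For a colored graph $G$ in the complement of $L$, put
$$\tau(Y,G)=X^{-|L|-1}C^{-\sigma(L)}\langle L(\omega)\cup G\rangle.$$
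We use Kirby's theorem [Ki] in its form for pairs (see [RT], [T, Chapter II]).
It says that two presentations of $(Y,G)$ are related by isotopies, by adding or
deleting distant $\pm1$-framed unknots, and by sliding bands of $L\cup G$ over
components of $L$. By (iii) and (iv), $\tau$ is therefore an invariant of the
pair. We extend it multiplicatively to disconnected $Y$. Identities (i) and (ii)
hold for $\tau$, because a ball can be moved off $L$.

For a 4-manifold $W$ and a colored graph $G\subset\partial W$, put
$$[W,G]=C^{\sign W}\tau(\partial W,G).$$
The two lemmas below give the effect on this number of a 2-handle and of a
1-handle.

\medskip

\ul{Lemma 4.1.} If $W'$ is $W$ with a 2-handle attached along a framed knot
$\kappa$ disjoint from $G$, then $[W',G]=X^{-1}[W,G\cup\kappa(\omega)]$.

\medskip

\ul{Proof:} If $L$ presents the component of $\partial W$ that contains
$\kappa$, then $L\cup\kappa$ presents the new component. By Novikov additivity,
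both $\sign W'-\sign W$ and $\sigma(L\cup\kappa)-\sigma(L)$ equal the signature
of the trace of the surgery. So the powers of $C$ on the two sides
agree.$\Box$

\medskip

\ul{Lemma 4.2.} Let a 2-sphere in $Y'$ meet $G'$ transversally in at most three
bands. If their colors are not admissible, then $\tau(Y',G')=0$. Otherwise cut
along the sphere, cap one side with a ball containing the vertex $\beta$ with
these colors, and cap the other with the mirror image of this ball. The
resulting pair $(Y,G)$ satisfies
$$\tau(Y',G')=X\,\tau(Y,G).$$

\ul{Proof:} By adding bands colored $0$ we may assume that there are three,
colored $a,b,c$. Draw a circle on the sphere around all of them and color it
$\omega$. On its other side the circle bounds a disk that misses $G'$, so adding
it multiplies $\tau$ by $X^2$.

Now use (i) to fuse $a$ and $b$ into $q$, and then $q$ and $c$ into $s$, where
they pass through the circle. By (ii) only the term with $s=0$ and $q=c$
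survives, and this term occurs exactly when $(a,b,c)$ is admissible. In it the
circle gives $X^2$, and the coefficient $d_c^2$ cancels the factors $1/d_c$ of
the two vertices $\beta_{cc0}$. Hence $\tau(Y',G')=\tau(Y',G'')$, where $G''$ is
$G'$ cut at the sphere and closed by a vertex on each side.

The graph $G''$ misses the sphere. So $(Y',G'')$ comes from $(Y,G)$ by the
connected sum of two components, or of one component with $S^1\times S^2$. In
the first case we place two surgery diagrams side by side, and one of the two
normalizing factors $X^{-1}$ disappears. In the second we add a distant
$0$-framed unknot, which contributes $X^{-1}X^2$. In both cases $\tau$ is
multiplied by $X$.$\Box$

\medskip

Let $N=N(\sa,D)$. Suppose that $\partial W$ contains disjoint copies of $N$ and
$-N$, and a graph that meets each copy in its spine. Fix the colors of all edges
other than the interior edges of the two spines, giving corresponding legs the
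same color. Let $G_{xx}$ be the graph with both spines colored by $x$. Form
$W'=W\cup(N\times[0,1])$ by attaching the two ends to the two copies. Let
$G'\subset\partial W'$ be obtained by deleting the two spines and joining
corresponding loose ends by product bands in $\partial N\times[0,1]$.

\medskip

\ul{Theorem 4.1.} With the sum taken over the admissible colorings $x$,
$$[W',G']=X^{\chi}\sum_xd_x^2\,[W,G_{xx}].$$

\ul{Proof:} The handlebody $N$ consists of $v$ balls, one around each vertex,
and $e$ tubes, one along each interior edge. So we can attach $N\times[0,1]$ as
$v$ 1-handles (ball)$\times[0,1]$, followed by $e$ 2-handles
(tube)$\times[0,1]$. Let $W_1$ be the result of attaching the 1-handles. It has
the same intersection form as $W$.

Delete the parts of the graph that lie in the feet of the 1-handles, and join
the loose ends by product bands over these handles. This gives $G'$ together
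with $e$ closed bands, one for each interior edge. The closed band of an edge
runs along $\partial(\mbox{edge}\times[0,1])$ with the product framing, so it is
the framed attaching circle of the corresponding 2-handle. Write $\kappa(x)$ for
these closed bands colored by $x$. Lemma 4.1 gives
$$[W',G']=X^{-e}\sum_{x\in{\cal L}^e}d_x^2\,[W_1,G'\cup\kappa(x)].$$
Apply Lemma 4.2 to the belt spheres of the 1-handles. It shows that
$[W_1,G'\cup\kappa(x)]$ is $X^v[W,G_{xx}]$ if $x$ is admissible, and $0$ if it
is not. Since $v-e=\chi$, the formula follows.$\Box$

\medskip

We can now prove the main theorem of [G], with explicit formulas for $V$ and
$Z$.

\medskip

\ul{Theorem 4.2.} For every $r\geq2$, the basic data of Section 3 define a TQFT
with corners. It is given by
\begin{eqnarray}
Z(\mu)&=&X^{\chi}\sum_xd_x\,[W,G_x]\,\beta_x,\\
V(\phi)\beta_x&=&X^{\chi}\sum_yd_xd_y\,[U,G_x\cup G_y]\,\beta_y.
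\end{eqnarray}
In (3), $W$ fills $\mu$ and $\chi$ refers to $\partial\mu$. In (4), $U$ fills
$I_\phi$ and $\chi$ refers to the source, or equally the target, of $\phi$.

\medskip

\ul{Proof:} A filling enters these formulas only through its boundary and its
signature, so no choices are involved. Axioms (2.1) and (2.4)--(2.7) follow from
the definitions and the multiplicativity of $\tau$. The decomposition in (2.2)
and the rules for the pairing in (2.3) hold by construction.

\medskip

{\em Step 1. Gluing of surfaces.} Let $\phi'$ be induced by $\phi$ after gluing
two boundary circles. The new curve bounds a disk in each of the two
handlebodies that form the closure of $I_{\phi'}$. These disks form a sphere
that meets the graph in two bands, colored $a$ and $a'$, say. Cutting and
capping gives the closure of $I_\phi$ with its graph, together with two extra
bivalent vertices. By Lemma 4.2, passing from $\phi$ to $\phi'$ multiplies
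$[U,G_x\cup G_y]$ by $\delta_{aa'}X/d_a^2$. For $a=a'$ it multiplies
$X^\chi d_xd_y$ by $d_a^2/X$. Hence $V(\phi')=\bigoplus_aV(\phi)$, which
completes (2.2).

In particular, if $f$ preserves the decompositions, then $V(f,0)$ can be
computed one piece at a time. For a single piece $\chi=1$, the closure is $S^3$,
and the graph is a vertex joined to its mirror image. By (1) the matrix entry is
$X\cdot X^{-1}=1$. So $V(f,0)$ is the identity matrix, and (2.8) follows from
the invariance of $\tau$.

\medskip

{\em Step 2. Mapping cylinders.} Let $\chi$ and $k$ refer to the source of
$\phi$. By (3), the coefficient of $\bar\beta_x\otimes\beta_y$ in $Z(I_\phi)$ is
$$X^{2\chi-k}d_xd_yd_l\,[U,G_x\cup G_y].$$
Multiplying it by the pairing (2) gives the matrix entry in (4). Thus
\begin{equation}
Z(I_\phi)=\bigoplus_lV(\phi).
\end{equation}
For $\phi=(id,0)$ this is (2.10), by Step 1.

\medskip

{\em Step 3. Gluing of 3-manifolds.} First let the gluing be plain. Let $\chi_1$
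and $k$ refer to $\sa_1$, and let $\chi$ and $\chi'$ refer to $\partial M$ and
$\partial M_f$. Counting pieces and curves gives $\chi=\chi'+2\chi_1-k$. Fix a
coloring $y$ of $\partial M_f$, and let $l$ be the labeling it induces on
$\partial\sa_1$ and $\partial\sa_2$. By (2), (3) and Theorem 4.1, the
coefficient of $\beta_y$ in the contraction described in (2.9) is
$$\sum_xX^{\chi}d_x^2d_ld_y\,[W,G_{xx}]\,\frac{X^{k-\chi_1}}{d_l}
=X^{\chi'}d_y\,X^{\chi_1}\sum_xd_x^2\,[W,G_{xx}]
=X^{\chi'}d_y\,[W',G'].$$
Here $W'$ fills $\mu_\phi$ by Lemma 2.1 a), and $G'$ is the colored spine $G_y$
of $\partial M_f$. So this is the coefficient of $\beta_y$ in $Z(\mu_\phi)$.

An arbitrary gluing consists of two plain ones, by Lemma 2.1 c). By (5) the
first applies $V(\phi)$ to the factor $V(\sa_1,l)$. The second pairs the result
with the factor $V(\sa_2,l)$. This proves (2.9).

\medskip

{\em Step 4. Functoriality and duality.} Lemma 2.1 b), Step 3 and (5) give
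$V(\psi\phi)=V(\psi)V(\phi)$. With Step 1, this shows that $V$ is a functor. The
e-morphisms $(f,n)$ and $(\bar f^{-1},n)$ have the same mapping cylinder, so by
(5) their maps are adjoint. The inverse of $(\bar f^{-1},n)$ is $(\bar f,-n)$,
because $\sigma$ vanishes when two arguments coincide. This completes (2.3).

\medskip

{\em Step 5. The elementary moves.} It remains to see that (4) gives the maps of
Section 3. By Step 1 it is enough to consider the surface on which the move
takes place. The claim for $(id,1)$ is clear.

The moves $R$, $P$, ${\cal A}$ and ${\cal D}$ change neither $N$ nor the skein
$d_xG_x$. Indeed, ${\cal A}$ removes one factor $d_a$ and one vertex
$f^{(a)}/d_a$, while ${\cal D}$ removes an edge colored $0$. So (4) gives them
the matrix of the identity.

For $T_1$, $B_{23}$ and $F$ we have $\chi=1$. The two spines lie in the same
ball, and the closure is the double of this ball, with one spine in each half.
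The matrix entry is therefore $d_xd_y\langle G_x\cup G_y\rangle$. For $T_1$ and
$B_{23}$ there are no interior curves. Once the new spine is straightened, the
old one is a vertex with a negative twist or crossing. By (1), joining it to the
mirror image of the new vertex reads off its coordinate. For $F$ the two trees
lie in the same disk. In the double they form the planar tetrahedron, and the
entry is $d_pd_q{\rm Tet}$.

For $S$ we have $\chi=0$. The closure is a union of two solid tori whose
meridians meet once, so it is $S^3$. The two loops are the cores and form a Hopf
link. Each is $0$-framed, since its parallel on the torus is a meridian of the
other solid torus. The two legs form a segment that crosses the torus from one
core to the other, and along it the band makes the negative quarter turn of the
move. The entry is $X^{-1}d_ad_b{\rm Hopf}(a,b;p)$.$\Box$

\medskip

\ul{Corollary.} The basic data satisfy Walker's compatibility conditions
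[G, Section 4].

\medskip

\ul{Proof:} Since $V$ is a functor, every relation among the moves and $(id,1)$
holds for their maps. This covers groups 1--4 of the conditions, where 1.d) is
the braid relation. Group 5 is (2.3), and group 6 follows from (2). For group 7,
setting $p=0$ in the formulas for $S$ and $F$ gives $S_{0m}=d_m^2/X=S(m)$ and
$$F(\beta_{0mm}\otimes\beta_{0nn})
=\sum_q\frac{d_q}{d_md_n}\,\beta_{qnm}\otimes\beta_{qmn}
=\frac1{S(m)S(n)}\sum_q
\frac{\beta_{qnm}\otimes\beta_{qmn}}{\langle\beta_{qnm},\beta_{qmn}\rangle}.
\quad\Box$$

\bigskip

\begin{center}
{\bf 5. SOME CONSEQUENCES FOR INVARIANTS OF 3-MANIFOLDS}
\end{center}

Formula (3) also gives Theorem 5.1 and Proposition 5.2 of [G] directly.

Let $\mu_1,\mu_2,\mu_3$ be e-3-manifolds with the same integer that agree except
in one region. There they are a ball with two tubes drilled out along,
respectively, a crossing, its $A$-smoothing and its $A^{-1}$-smoothing. The walls
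of the tubes are annuli of the decomposition, with seams that follow the
blackboard framing. Let $v_i$ be the component of $Z(\mu_i)$ in which both
annuli are colored $1$. We regard the three vectors as lying in one space, whose
basis is indexed by the colorings of the remaining curves.

\medskip

\ul{Theorem 5.1.} $v_1=Av_2+A^{-1}v_3$.

\medskip

\ul{Proof:} Taking the closure fills the tubes back in, so the three closures
are the same manifold. The factors $X^\chi d_x$ in (3) agree as well. The three
graphs differ only in the ball, where they are $d_1^{-2}$ times the three terms
of the Kauffman relation.$\Box$

\medskip

\ul{Proposition 5.1.} Let $M$ be the exterior of a framed link $L\subset S^3$
with $k$ components. Let $D$ have one meridian on each boundary torus, and seams
parallel to the framing. Then
$$Z(M,D,0)=X^{-1}\sum_{a_1,\dots,a_k}\langle L(a_1,\dots,a_k)\rangle\,
\beta_{a_1a_1}\otimes\cdots\otimes\beta_{a_ka_k}.$$

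\ul{Proof:} The closure is $S^3$, we have $\chi=0$, and $d_xG_x$ is the link $L$
colored by $x$.$\Box$

\medskip

Finally, if $M$ is closed and is obtained by surgery on $L$, then (3) reads
$Z(M,0)=X^{-|L|-1}C^{-\sigma(L)}\langle L(\omega)\rangle$. This is Lickorish's
invariant, with the normalization found in [G].

\bigskip

{\bf REFERENCES}

\medskip

[BDSV] Bartlett, B., Douglas, C. L., Schommer-Pries, C. J., Vicary, J.,
{\em Modular categories as representations of the 3-dimensional bordism
2-category}, arXiv:1509.06811.

[BHMV] Blanchet, C., Habegger, N., Masbaum, G., Vogel, P., {\em Topological
quantum field theories derived from the Kauffman bracket}, Topology,
{\bf 34}(1995), 883--927.

[DR] De Renzi, M., {\em Extended TQFTs from non-semisimple modular categories},
arXiv:2103.04724.

[G] Gelca, R., {\em Topological quantum field theory with corners based on the
Kauffman bracket}, Comment. Math. Helv., {\bf 72}(1997), 216--243. Numbering
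refers to arXiv:q-alg/9603002.

[G1] Gelca, R., {\em $SL(2,C)$-topological quantum field theory with corners},
arXiv:q-alg/9604006.

[GH] Gelca, R., Hamilton, A., {\em The topological quantum field theory of
Riemann's theta functions}, arXiv:1406.4269.

[KL] Kauffman, L. H., Lins, S., {\em Temperley-Lieb Recoupling Theory and
Invariants of 3-Manifolds}, Princeton Univ. Press, 1994.

[Ki] Kirby, R., {\em A calculus for framed links in $S^3$}, Inventiones Math.,
{\bf 45}(1978), 35--56.

[L] Lickorish, W. B. R., {\em The skein method for three-manifold invariants},
J. Knot Theory Ramif., {\bf 2}(1993), 171--194.

[Li] Lim, G., {\em All once-extended 3D TQFTs are Reshetikhin--Turaev
theories}, arXiv:2608.26068.

[RT] Reshetikhin, N. Yu., Turaev, V. G., {\em Invariants of 3-manifolds via
link polynomials and quantum groups}, Inventiones Math., {\bf 103}(1991),
547--597.

[R] Roberts, J., {\em Skeins and mapping class groups}, Math. Proc. Camb. Phil.
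Soc., {\bf 115}(1994), 53--77.

[Th] Tham, Y. H., {\em On the category of boundary values in the extended
Crane-Yetter TQFT}, arXiv:2108.13467.

[Ts] Tsumura, Y., {\em A 2-categorical extension of the Reshetikhin-Turaev
theory}, arXiv:1309.3630.

[T] Turaev, V. G., {\em Quantum Invariants of Knots and 3-Manifolds},
de Gruyter, Berlin, 1994.

[Wa] Walker, K., {\em On Witten's 3-manifold invariants}, preprint, 1991.

[W] Wall, C. T. C., {\em Non-additivity of the signature}, Inventiones Math.,
{\bf 7}(1969), 269--274.

[Wi] Witten, E., {\em Quantum field theory and the Jones polynomial}, Comm.
Math. Phys., {\bf 121}(1989), 351--399.

\end{document}
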